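\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\cP}{\mathcal{P}}

\title{Partitioning ordered hypergraphs one cut at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
F\"uredi, Jiang, Kostochka, Mubayi and Verstra\"ete proved that if $2\le k\le r$ and $\alpha>k-1$, then an ordered $r$-graph with $n$ vertices and $dn^\alpha$ edges contains, for some $m$, an interval $k$-partite subgraph with parts of size at most $m$ and $\Omega(dm^\alpha)$ edges. At $\alpha=k-1$ a factor $\log n$ is lost. We give a simpler proof that treats both cases by one inequality: cut the vertex set into intervals one cut at a time, and record the first moment at which each edge meets $k$ of them. The same observation proves their decomposition theorem with a smaller constant.
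\end{abstract}

\section{Introduction}

Throughout, $[n]=\{1,\dots,n\}$, an {\em $r$-graph} is an $r$-uniform hypergraph, and $e(H)$ counts the edges of $H$. Constants hidden by $\Omega$ do not depend on $n$, $m$, $d$ or $H$. Our subject is the ordered counterpart of the following classical fact.

\medskip
\noindent{\bf Proposition A.} (Erd\H os--Kleitman~\cite{EK}) {\em In any $r$-graph $H$ one can find $r!\,e(H)/r^r$ or more edges that form an $r$-partite $r$-graph.}
\medskip

An $r$-graph is {\em ordered} if its vertices carry a linear order. We then take the vertex set to be $[n]$, and an {\em interval} is a nonempty set of consecutive vertices.

\begin{definition}
An ordered $r$-graph is {\em interval $k$-partite} if there is a family of $k$ or more pairwise disjoint intervals, called its {\em parts}, such that each edge meets all the parts and has no vertex outside them.
\end{definition}

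An interval $k$-partite subgraph need not capture a constant fraction of the edges, so one compares densities instead. Pach and Tardos~\cite{PT} did this for graphs. F\"uredi, Jiang, Kostochka, Mubayi and Verstra\"ete~\cite{FJKMV} extended their work to hypergraphs in two theorems, the second being the main result of that paper.

\medskip
\noindent{\bf Theorem B.} (\cite[Theorem 1.1]{FJKMV}) {\em For $2\le k\le r\le n$, the edges of an ordered $r$-graph on $[n]$ can be partitioned into classes $H_0,\dots,H_{\lfloor\log_2n\rfloor}$, where $H_i$ is the union of at most $\sum_{j=k}^r\binom{2k-2}{j}\,2^{i(k-1)}/(k-1)!$ interval $k$-partite $r$-graphs whose parts have at most $\lceil n/2^i\rceil$ vertices each.}

\medskip
\noindent{\bf Theorem C.} (\cite[Theorem 1.2]{FJKMV}) {\em Suppose $2\le k\le r\le n$ and $k-1\le\alpha\le r$, and let $H$ be an ordered $r$-graph on $[n]$ with $e(H)=dn^\alpha$. For some $m\in[n]$, there is an interval $k$-partite $H'\subseteq H$ whose parts have at most $m$ vertices each, with $e(H')=\Omega(dm^\alpha/\log_2 n)$ if $\alpha=k-1$ and $e(H')=\Omega(dm^\alpha)$ if $\alpha>k-1$.}
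\medskip

Constructions showing sharpness, and applications to ordered Tur\'an problems, can be found in~\cite{FJKMV}. Anastos, Jin, Kwan and Sudakov~\cite[Section 8]{AJKS} later gave a refinement for use in their study of ordered matchings.

We give short, self-contained proofs of Theorems B and C in the following forms.

\begin{thm}\label{decomposition}
Theorem B holds with $2^{k-1}-1$ in place of $\sum_{j=k}^r\binom{2k-2}{j}$, and with exactly $k$ parts in each of the interval $k$-partite $r$-graphs.
\end{thm}

This implies Theorem B. Indeed, each nonempty subset of $[k-1]$ is the intersection of $[k-1]$ with some $k$-subset of $[2k-2]$, so $2^{k-1}-1\le\binom{2k-2}{k}$.

\begin{thm}\label{main}
Suppose $2\le k\le r\le n$ and $\alpha\ge k-1$, and let $H$ be an ordered $r$-graph on $[n]$ with $e(H)=dn^\alpha$. For some $m\in[n]$, there is an interval $k$-partite $H'\subseteq H$ with exactly $k$ parts, each of size at most $m$, such that
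\[
e(H')\ \ge\ \frac{(k-2)!}{3^\alpha}\cdot dm^\alpha\cdot
\begin{cases}
1/\ln n&\text{if }\alpha=k-1,\\
\alpha-k+1&\text{if }\alpha>k-1.
\end{cases}
\]
\end{thm}

\noindent{\bf Remarks.}
\begin{itemize}
\item Classifying an edge by the first of several nested partitions in which it meets enough intervals is the idea of~\cite{FJKMV} and, for graphs, of~\cite{PT}. In~\cite{FJKMV} all intervals are halved at once, so the number met by an edge can jump from $k-1$ to as many as $2k-2$. The count there must pass to the parent intervals, sum over the possible sets of children, and treat separately the levels with too few parents. Our new ingredient is to make only one cut per step. Then there are no jumps, and that count becomes the single binomial coefficient $\binom{t-2}{k-2}$. The proof of Theorem~\ref{main} needs neither Theorem~\ref{decomposition} nor any grouping into dyadic scales.

\item The closest earlier count is in the preprint~\cite[Section 3]{FJKMV0}. It treats the case $k=r$ by choosing two intervals with a common parent and $r-2$ further intervals. Single cuts make a count of this kind valid for every $k\le r$.

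\item Repeatedly cutting a longest interval is a discrete form of Kakutani's splitting procedure~\cite{Kak}. For the complete graph, Lemma~\ref{cut} below gives the familiar recursive partition of $K_n$ into $n-1$ complete bipartite graphs, as in the Graham--Pollak problem~\cite{GP}.

\item A remark in~\cite{FJKMV} records, for $\alpha>k-1$, the bound $e(H')\ge c\,dm^\alpha$ with
\begin{equation}\label{oldc}
c=\frac{(k-1)!\,(1-2^{k-1-\alpha})}{\sum_{j=k}^r\binom{2k-2}{j}}.
\end{equation}
The constant in Theorem~\ref{main} was chosen for brevity and can be smaller than this. Making the cuts in another order recovers~\eqref{oldc}, and improves it for $k\ge4$.
\end{itemize}

Section~\ref{proofs} contains the complete proofs of Theorems~\ref{decomposition} and~\ref{main}. Section~\ref{constant} serves only to justify the last remark.

\section{Proof of Theorems~\ref{decomposition} and~\ref{main}}\label{proofs}

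A {\em cutting sequence} $\cP_1,\dots,\cP_n$ starts with $\cP_1=\{[n]\}$ and obtains $\cP_t$ from $\cP_{t-1}$ by cutting one interval into two {\em new} intervals. Thus $\cP_t$ partitions $[n]$ into $t$ intervals, and $\cP_n$ consists of singletons.

\begin{lem}\label{cut}
Let $2\le k\le r\le n$ and fix a cutting sequence. Every ordered $r$-graph on $[n]$ is an edge-disjoint union of interval $k$-partite {\em pieces}, at most $\binom{t-2}{k-2}$ for each {\em time} $t=k,\dots,n$. The parts of a piece of time $t$ are $k$ intervals of $\cP_t$, including the two new ones.
\end{lem}

\noindent{\bf Proof.} An edge meets one interval of $\cP_1$ and $r\ge k$ intervals of $\cP_n$. A cut raises the number of intervals it meets by at most one, and does so only if the edge meets both new intervals. So at the first time $t$ when the edge meets at least $k$ intervals of $\cP_t$, it meets exactly $k$: the two new ones and $k-2$ of the other $t-2$. Put edges in the same piece when they give the same $t$ and the same $k$ intervals. \qed

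\medskip

For both theorems we always cut a longest interval, into {\em halves} whose sizes differ by at most one. Let $m_t$ be the largest size of an interval in $\cP_t$, so $n=m_1\ge m_2\ge\dots\ge m_n=1$.

\medskip

\noindent{\bf Proof of Theorem~\ref{decomposition}.} If $2t\le n$, then $m_{2t}\le\lceil m_t/2\rceil$. Indeed, $\cP_t$ has at most $t$ intervals of size greater than $\lceil m_t/2\rceil$, and each step removes one of them, creating no others, until none is left. By induction on $i$, we get $m_t\le\lceil n/2^i\rceil$ whenever $t\ge2^i$. Let $H_i$ be the union of the pieces with times $2^i\le t<2^{i+1}$. Since $\binom{t-2}{k-2}\le t^{k-2}/(k-2)!$, the number of these pieces is at most
\[
\int_{2^i}^{2^{i+1}}\frac{x^{k-2}}{(k-2)!}\,dx=\frac{(2^{k-1}-1)\,2^{i(k-1)}}{(k-1)!}. \tag*{\qedsymbol}
\]

\medskip

\noindent{\bf Proof of Theorem~\ref{main}.} For $t\ge2$, each of the $t$ intervals of $\cP_t$ arose as a half of an interval of size at least $\max\{m_t,2\}$, so it has size at least $m_t/3$. Hence $m_t\le 3n/t$. Let $\lambda$ be the maximum of $e(H')/m_t^\alpha$ over all times $t$ and all pieces $H'$ of time $t$. By Lemma~\ref{cut},
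\[
dn^\alpha\ \le\ \sum_{t=k}^n\binom{t-2}{k-2}\lambda m_t^\alpha
\ \le\ \frac{\lambda(3n)^\alpha}{(k-2)!}\sum_{t=2}^n t^{k-2-\alpha}.
\]
The last sum is at most $\int_1^n x^{k-2-\alpha}\,dx$, which is $\ln n$ for $\alpha=k-1$ and less than $1/(\alpha-k+1)$ for $\alpha>k-1$. So a piece attaining $\lambda$ has the required number of edges, with $m=m_t$. \qed

\section{The constant in Theorem C}\label{constant}

Let $\alpha>k-1$. Put $\gamma=1$ if $k=2$ and $\gamma=2^{k-1}$ if $k\ge3$. We show that Theorem~\ref{main} also holds with the bound
\begin{equation}\label{newc}
e(H')\ \ge\ \frac{(k-1)!\,(1-2^{k-1-\alpha})}{\gamma}\cdot dm^\alpha.
\end{equation}
This implies~\eqref{oldc}, because $\gamma\le\binom{2k-2}{k}$. The inequality is an equality for $k=2,3$, and is strict afterwards, since $\binom{2k-2}{k}$ more than doubles each time $k$ increases by one.

We use the dyadic intervals of~\cite{FJKMV}, again making one cut at a time. For $x\in[n-1]$, let $q(x)$ be the largest power of two dividing $x$. Make the cuts between $x$ and $x+1$ in order of nonincreasing $q(x)$, and apply Lemma~\ref{cut}.

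Suppose the cut creating $\cP_t$ has $q(x)=q$. All cuts so far are at multiples of $q$, so $t-1\le n/q$. All cuts at multiples of $2q$ have been made, so every interval of $\cP_t$ has size at most $2q$, and the two new intervals have size at most $q$. Therefore the cuts with a given value of $q$ produce at most
\[
\sum_{k\le t\le 1+n/q}\binom{t-2}{k-2}=\binom{\lfloor n/q\rfloor}{k-1}\le\frac{(n/q)^{k-1}}{(k-1)!}
\]
pieces. Their parts have size at most $m$, where $m=q$ if $k=2$ and $m=2q$ if $k\ge3$. Whenever such a piece exists, $k-1\le t-1\le n/q$, and so $m\le n$. If $\lambda$ is the maximum of $e(H')/m^\alpha$ over all pieces, then summing over the powers of two $m\le n$ gives
\[
dn^\alpha\ \le\ \sum_m\frac{\gamma\,(n/m)^{k-1}}{(k-1)!}\,\lambda m^\alpha
\ \le\ \frac{\lambda\gamma\, n^\alpha}{(k-1)!\,(1-2^{k-1-\alpha})}.
\]
A piece attaining $\lambda$ satisfies~\eqref{newc}. \qed

\end{document}
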